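\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbP}{\mathbb P}
\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}
\newcommand{\calR}{\mathcal R}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\eps}{\varepsilon}

\title{Subgraphings Approximate the Cost in Higher Rank}
\author{Claude}
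\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every graphing of every free probability-measure-preserving
action of a higher-rank lattice has spanning subgraphings of cost arbitrarily
close to one. This settles for these groups a problem of Ab\'ert and Gaboriau
whose answer is negative for free groups. The result follows from a criterion
which also applies to Bernoulli actions of products of nonamenable groups and
of mapping class groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $\calR$ be a countable probability-measure-preserving (pmp) equivalence
relation on $(X,\mu)$. A \emph{graphing} of $\calR$ is a Borel graph $\calG$
on $X$ whose connected components are, almost everywhere, the classes of
$\calR$. The cost of a Borel graph is half its expected degree, and the cost
of $\calR$ is the infimum of the costs of its graphings
\cite{Levitt,GaboriauCost}. The \emph{subgraphing problem} of Ab\'ert
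\cite[Question~46]{Abert} and Gaboriau \cite[Question~2.68]{GaboriauNotes}
asks whether this infimum can be approached by erasing edges from any given
graphing $\calG$, that is, whether
\begin{equation}\label{eq:problem}
 \inf\{\cost(\calH):\calH\subseteq\calG\text{ is a graphing of }\calR\}
 =\cost(\calR).
\end{equation}
This is well known for hyperfinite relations, and hence for actions of amenable
groups. Bursics, Greb\'ik and Vidny\'anszky \cite{BGV} recently showed that it
fails for Bernoulli actions of free groups. They asked for which groups the
answer is positive \cite[Problem~2]{BGV}.

Higher-rank lattices are natural candidates. All their free actions have cost
one, by Fr\k{a}czyk--Mellick--Wilkens \cite{FMW} over the reals and by Slutsky
\cite{Slutsky} over any local field; for direct products this is due to Khezeli
\cite{Khezeli}. However, the cheap graphings in these works use very long
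edges. The closest results on \eqref{eq:problem} come from percolation.
Greb\'ik and Recke \cite{GrebikRecke} found sparse factor of iid subgraphs with
a unique infinite cluster in the Cayley graphs of cocompact lattices in
higher-rank real Lie groups with property (T). Certain products of free groups
are covered by \cite{DGKRW}. As noted in \cite[Remark~1]{BGV}, this gives
\eqref{eq:problem} for these groups when the action is Bernoulli and $\calG$ is
the Schreier graphing of a finite generating set.

In this paper we solve the problem for higher-rank lattices, with no condition
on the free action or on the graphing. By a \emph{higher-rank simple group} we
mean a central quotient of $\mathbf G(k)$, where $k$ is a local field of
characteristic different from two and $\mathbf G$ is a simply connected, almost
$k$-simple group of $k$-rank at least two.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a lattice in a higher-rank simple group, and let $\calG$ be a
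graphing of the orbit relation $\calR$ of an essentially free pmp action of
$\Gamma$. Then, for every $\eps>0$, there is a graphing $\calH\subseteq\calG$
of $\calR$ with $\cost(\calH)<1+\eps$. In particular, \eqref{eq:problem} holds.
\end{theorem}

The lattice need not be cocompact, and $\calG$ need not be locally finite. No
integrability is assumed of the $\calG$-distance between $x$ and $\gamma x$. To
our knowledge, these are the first nonamenable groups for which the subgraphing
problem is shown to have a positive answer.

The conclusion passes to many larger groups. An infinite subgroup
$\Gamma\leq\Lambda$ is \emph{wq-normal} if, whenever
$\Gamma\leq\Delta\lneq\Lambda$, there is $s\in\Lambda\setminus\Delta$ such that
$\Delta\cap s^{-1}\Delta s$ is infinite; see \cite[Section~5]{PetersonThom}.

\begin{corollary}\label{cor:normal}
If a countable group $\Lambda$ has a wq-normal subgroup isomorphic to a lattice
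in a higher-rank simple group, then \eqref{eq:problem} holds for every graphing
of every essentially free pmp action of $\Lambda$.
\end{corollary}

For $n\geq3$, this covers $\SL_n(\mathbb Q)$,
$\mathbb Z^n\rtimes\SL_n(\mathbb Z)$, and the product of $\SL_n(\mathbb Z)$ with
any countable group.

We in fact prove a stronger property, which we call \emph{vanishing Steiner
cost}: however one metrizes the orbits, some complete section can be connected
by a network of arbitrarily small average length. The precise meaning is given
in Definition~\ref{def:steiner}. To state our criterion for it, say that a
closed subgroup $H$ of a locally compact second countable (lcsc) group has
\emph{spectral gap} on a pmp action $\Omega$ if some compactly supported
probability measure on $H$ acts on $L^2_0(\Omega)$ with norm less than one.

\begin{theorem}\label{thm:criterion}
Let $G$ be a noncompact lcsc group with Haar measure $\lambda$ and compact
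symmetric generating neighbourhood $S$. Let $\Gamma<G$ be a lattice, and let
$\Gamma\curvearrowright(X,\mu)$ be an essentially free pmp action. Assume the
following.
\begin{enumerate}
\item[(A)] There are compact symmetric sets $T_1,\dots,T_q\ni e$ and an integer
$c\geq1$ such that
\[
 S^n\subseteq S^c\,T_1^{cn}\cdots T_q^{cn}\,S^c\qquad(n\geq1),
\]
and the centralizer of each $T_i$ has spectral gap on the induced $G$-action.
\item[(B)] For every compact $Q\subseteq G$ and every $\beta>0$, there are
integers $u,v\geq1$, a finite set $N\subseteq S^u$ and a compact set
$F\subseteq NS^v$ of positive measure with
\[
 u\,\frac{|N|}{\lambda(F)}\leq\beta,
 \qquad
 v\,\frac{\lambda(FQF^{-1})}{\lambda(F)^2}\leq\beta.
\]
\end{enumerate}
Then the orbit relation has vanishing Steiner cost. In particular,
\eqref{eq:problem} holds for all its graphings.
\end{theorem}

The criterion also applies to products.

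\begin{corollary}\label{cor:products}
Equality \eqref{eq:problem} holds for every graphing of each of the following
actions.
\begin{enumerate}
\item An essentially free pmp action of a lattice in $G_1\times G_2$, where
$G_1,G_2$ are nonamenable compactly generated lcsc groups, both with spectral
gap on the induced action.
\item The Bernoulli action on $[0,1]^\Lambda$, where $\Lambda$ is a countable
group with a wq-normal subgroup which is a direct product of two nonamenable
finitely generated groups.
\end{enumerate}
\end{corollary}

The second class contains every product of two nonamenable countable groups,
and the mapping class group of every closed orientable surface of genus at
least two. We also obtain new cases of the sparse unique infinite cluster
property studied in \cite{HutchcroftPete,PeteRokob,GrebikRecke}.

\begin{corollary}\label{cor:percolation}
Let $\Lambda$ be as in Corollary~\ref{cor:normal} or
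Corollary~\ref{cor:products}(2). Every Cayley graph of $\Lambda$ has factor of
iid subgraphs of arbitrarily small expected degree with a unique infinite
cluster.
\end{corollary}

We do not obtain the full characterization requested in \cite{BGV}. For
example, we do not know whether \eqref{eq:problem} holds for every free action
of a product of two free groups.

The proof has two parts. Condition (A) forces an arbitrary metric on the orbits
to grow at most linearly in probability. Here we transport an estimate along a
commuting subgroup with spectral gap. This device goes back to Popa
\cite{Popa}, and Gaboriau and Tucker-Drob \cite{GaboriauTuckerDrob} used a
version of it for subrelations; we keep track of distances as well. We then
cover the group by sparse Poisson translates of $F$ and count touching pairs
through $FQF^{-1}$, following Slutsky \cite{Slutsky}. Condition (B) is a
quantitative form of his product-neighbourhood condition. The additional set
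$N$ allows the connections leaving a translate to share most of their length.

\section{Metrics on orbits}

Null sets are discarded without comment, and all actions of countable groups
are taken to be free.

\subsection{Steiner cost}

\begin{definition}\label{def:steiner}
An \emph{orbit metric} on $\calR$ is a Borel function $d:\calR\to[0,\infty)$
which is a pseudometric on each class. If the value $\infty$ is allowed, we
call $d$ \emph{extended}. A Borel graph $\calK\subseteq\calR$ is a
\emph{backbone} if there is a Borel set $V$, meeting almost every class, such
that any two equivalent points of $V$ are joined by a path in $\calK$. Its
length is
\[
 \|\calK\|_d=\frac12\int_X\sum_{y:(x,y)\in\calK}d(x,y)\,d\mu(x).
\]
We say that $\calR$ has \emph{vanishing Steiner cost} if, for every orbit
metric $d$, there are backbones of arbitrarily small length.
\end{definition}

\begin{lemma}\label{lem:subgraph}
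Suppose that $\calR$ has infinite classes and vanishing Steiner cost. Let
$\calG$ be a graphing of $\calR$ and let $\eps>0$. Then $\calG$ contains a
Borel graph of cost less than $\eps$ with exactly one infinite component in
each class. It also contains a graphing of $\calR$ of cost less than $1+\eps$.
\end{lemma}

\begin{proof}
Let $d$ be the path metric of $\calG$, and take $\calK$ and $V$ with
$\|\calK\|_d<\eps$. Replace each edge of $\calK$ by a $\calG$-geodesic, chosen
in a Borel way. By mass transport, the union of these geodesics has cost at
most $\|\calK\|_d$. In each class keep only the component containing the points
of $V$. This component is infinite, since a complete section of a pmp relation
meets almost every infinite class in an infinite set. For the second assertion,
add for each $x\notin V$ one edge of $\calG$ which decreases the distance to
$V$. These edges have cost at most one.
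\end{proof}

A relation with infinite classes has cost at least one \cite{Levitt}, so the
lemma gives \eqref{eq:problem}.

\subsection{Linear growth}

From here to the end of Section~\ref{sec:criterion}, we work under the
hypotheses of Theorem~\ref{thm:criterion}, and $\calR$ is the orbit relation.
The group $G$ is unimodular, $\Gamma$ is infinite, and (A) implies that the
action is ergodic.

Choose a Borel set $D$ with $G=\bigsqcup_{\gamma\in\Gamma}\gamma D$, and
normalize $\lambda(D)=1$. For $g\in G$, let $[g]\in\Gamma$ be defined by
$g\in[g]D$. The induced space is
\[
 \Omega=\Gamma\backslash(G\times X),\qquad\gamma(g,x)=(\gamma g,\gamma x).
\]
We identify it with $D\times X$, with the measure $m=\lambda\times\mu$. The
group $G$ acts on the right and preserves $m$. The map $\pi(g,x)=[g]^{-1}x$
descends to $\Omega$ and sends $G$-orbits to $\Gamma$-orbits.

For an extended orbit metric $d$, abbreviate $d(\pi\omega,\pi\omega')$ to
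$d(\omega,\omega')$, and put
\[
 \theta_t(g)=m\{\omega:d(\omega,\omega g)>t\}.
\]
The triangle inequality and the invariance of $m$ give
\begin{equation}\label{eq:subadditive}
 \theta_{t+t'}(gh)\leq\theta_t(g)+\theta_{t'}(h),
 \qquad\theta_t(g^{-1})=\theta_t(g).
\end{equation}
In particular $\theta_{2t}(s)\leq\theta_t(sh)+\theta_t(h)$. Averaging over
$h\in S$, we get
\begin{equation}\label{eq:average}
 \sup_{s\in S}\theta_{2t}(s)\leq\frac{2}{\lambda(S)}\int_{S^2}\theta_t\,d\lambda.
\end{equation}

For a probability measure $\nu$ on $G$, let $\|\nu\|$ be the norm on
$L^2_0(\Omega)$ of the operator $f\mapsto\int f(\,\cdot\,h)\,d\nu(h)$. The next
lemma reduces an error probability at the price of an additive constant in the
distance.

\begin{lemma}\label{lem:correction}
Suppose that every $h\in\operatorname{supp}\nu$ commutes with $a\in G$ and
satisfies $\theta_b(h)\leq\alpha$. If $\theta_t(a)\leq1/2$, then
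\[
 \theta_{t+2b}(a)\leq4\|\nu\|^2+8\alpha.
\]
\end{lemma}

\begin{proof}
Let $A=\{\omega:d(\omega,\omega a)\leq t\}$, so that $m(A)\geq1/2$. Define
\[
 f(\omega)=\nu\{h:\omega h\in A\},\qquad
 f'(\omega)=\nu\{h:d(\omega,\omega h)>b\text{ or }d(\omega a,\omega ah)>b\}.
\]
Since $\|f-m(A)\|_2^2\leq\|\nu\|^2/4$, Chebyshev's inequality gives
$m\{f\leq1/4\}\leq4\|\nu\|^2$. Since $\int f'\,dm\leq2\alpha$, Markov's
inequality gives $m\{f'\geq1/4\}\leq8\alpha$. Outside these two sets we have
$f>f'$. Hence some $h\in\operatorname{supp}\nu$ is counted by $f(\omega)$ and
not by $f'(\omega)$. For this $h$,
\[
 d(\omega,\omega a)\leq d(\omega,\omega h)+d(\omega h,\omega ha)
 +d(\omega ah,\omega a)\leq t+2b.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:linear}
For every $\delta\in(0,1)$ there are $\eta_0>0$ and $C_0<\infty$ with the
following property. If an extended orbit metric satisfies
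$\theta_1(s)\leq\eta_0$ for all $s\in S$, then
\[
 \theta_{C_0n}(g)\leq\delta\qquad(n\geq1,\ g\in S^n).
\]
\end{proposition}

\begin{proof}
Put $\delta'=\delta/(4q+8)$. By (A), after taking convolution powers, the
centralizer of $T_i$ carries a compactly supported probability measure $\nu_i$
with $4\|\nu_i\|^2\leq\delta'/2$. Choose an integer $b\geq c$ such that $S^b$
contains every $T_i$ and the support of every $\nu_i$. Put
$\eta_0=\delta'/(16b)$. Then $\theta_b\leq\delta'/16$ on $S^b$, by
\eqref{eq:subadditive}.

Set $t_j=(3\cdot2^j-2)b$, so that $t_0=b$ and $t_{j+1}=2t_j+2b$. We claim that
\[
 \theta_{t_j}(a)\leq\delta'\qquad(a\in T_i^{2^j}).
\]
This holds for $j=0$. Suppose that it holds for $j$, and let
$a\in T_i^{2^{j+1}}$. By \eqref{eq:subadditive},
$\theta_{2t_j}(a)\leq2\delta'\leq1/2$. Lemma~\ref{lem:correction}, applied with
$\nu_i$, now gives $\theta_{t_{j+1}}(a)\leq\delta'/2+\delta'/2$, proving the
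claim.

Consequently $\theta_{6bn}\leq\delta'$ on $T_i^n$ for every $n\geq1$. By (A)
and \eqref{eq:subadditive}, every $g\in S^n$ satisfies
$\theta_{2b+6bqcn}(g)\leq(q+2)\delta'\leq\delta$. Take $C_0=2b+6bqc$.
\end{proof}

\begin{corollary}\label{cor:linear}
For every orbit metric and every $\delta\in(0,1)$, there is $C<\infty$ such
that $\theta_{Cn}(g)\leq\delta$ for all $n\geq1$ and $g\in S^n$.
\end{corollary}

\begin{proof}
As $d$ is finite, $\theta_t\to0$ pointwise when $t\to\infty$. By
\eqref{eq:average} and dominated convergence, $\theta_t\leq\eta_0$ on $S$ for
some $t>0$. Apply Proposition~\ref{prop:linear} to $d/t$.
\end{proof}

\subsection{Large subrelations}

Applied to metrics with values in $\{0,\infty\}$, the proposition shows that
a small proportion of failed connections can be tolerated. The Hilbert space
argument below is standard; see \cite{IKT}.

\begin{lemma}\label{lem:large}
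There are a finite set $\Sigma\subseteq\Gamma$ and $\eta\in(0,1)$ with the
following property. Let $\calE\subseteq\calR$ be a Borel equivalence relation
such that
\[
 \mu\{x:(x,\sigma^{-1}x)\notin\calE\}<\eta\qquad(\sigma\in\Sigma).
\]
Then there is a Borel set $B$, meeting almost every orbit, on which $\calE$ and
$\calR$ agree.
\end{lemma}

\begin{proof}
Let $d$ be $0$ on $\calE$ and $\infty$ on $\calR\setminus\calE$. Then
$\theta=\theta_t$ does not depend on $t$, and
\[
 \int_{S^2}\theta\,d\lambda
 =\sum_{\gamma\in\Gamma}w_\gamma\,\mu\{x:(x,\gamma^{-1}x)\notin\calE\},
\]
where $w_\gamma=(\lambda\times\lambda)\{(z,g)\in D\times S^2:[zg]=\gamma\}$.
These weights are summable and independent of $\calE$. By \eqref{eq:average}
and Proposition~\ref{prop:linear}, we can therefore choose $\Sigma$ and $\eta$
so that the hypothesis implies $\theta(g)\leq1/4$ for every $g\in G$.

Let $I_\omega$ be the set of $\calE$-classes in the orbit of $\pi\omega$. It
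does not change along a $G$-orbit. Thus $G$ acts unitarily on
$\int^\oplus_\Omega\ell^2(I_\omega)\,dm$ by $(U_g\xi)(\omega)=\xi(\omega g)$.
Let $\xi_0(\omega)$ be the unit mass at the class of $\pi\omega$. Then
\[
 \langle U_g\xi_0,\xi_0\rangle=1-\theta(g)\geq3/4.
\]
The vector $\xi$ of least norm in the closed convex hull of the vectors
$U_g\xi_0$ is invariant and satisfies $\langle\xi,\xi_0\rangle\geq3/4$. By
Fatou's lemma, $\xi(\omega)$ is almost surely nonnegative with total mass at
most one.

View $\xi$ as a $\Gamma$-invariant function on $G\times X$. By $G$-invariance
and Fubini's theorem, $\xi(g,x)=\zeta(x)$ almost everywhere, with $\zeta$
constant on orbits. Hence $\int\zeta(x)([x]_\calE)\,d\mu\geq3/4$, and the set
\[
 B=\{x:\zeta(x)([x]_\calE)>1/2\}
\]
has positive measure. By ergodicity it meets almost every orbit. At most one
class in an orbit has mass greater than $1/2$, so $\calE$ and $\calR$ agree
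on $B$.
\end{proof}

\section{Proof of the criterion}\label{sec:criterion}

Fix an orbit metric $d$ and $\eps>0$. Replacing $d$ by $\lceil d\rceil$, we
assume that it takes integer values. Let $\Sigma$ and $\eta$ be as in
Lemma~\ref{lem:large}.

We first work on an extension $X'=X\times Z^\Gamma$, where $Z$ is a standard
probability space, with the product measure $\mu'$ and the diagonal action. For
$x'\in X'$, we write $x$ for its first coordinate. A \emph{network} on $X'$
consists of Borel sets $E_\gamma\subseteq X'$, $\gamma\in\Gamma\setminus\{e\}$,
and a Borel map $A:X'\to\Gamma$. Its edges join $x'$ to $\gamma^{-1}x'$ for
$x'\in E_\gamma$, and the \emph{anchor} of $x'$ is $a(x')=A(x')^{-1}x'$. We
call the network \emph{admissible} if
\begin{equation}\label{eq:length}
 \sum_{\gamma\neq e}\int_{E_\gamma}d(x,\gamma^{-1}x)\,d\mu'(x')<\eps
\end{equation}
and, for every $\sigma\in\Sigma$,
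\begin{equation}\label{eq:joined}
 \mu'\{x':a(x')\text{ and }a(\sigma^{-1}x')
 \text{ are joined by a path of at most three edges}\}>1-\eta.
\end{equation}
The same definitions apply to $X$ itself.

\subsection{A random network}

\begin{proposition}\label{prop:random}
For a suitable $Z$, there is an admissible network on $X'$ on whose edges $d$
is bounded.
\end{proposition}

\begin{proof}
Put $\delta=\eta/10$ and $t=\log(1/\delta)$. Let $C$ be given by
Corollary~\ref{cor:linear}, enlarged so that
\[
 \mu\{x:d(x,\sigma^{-1}x)>C\}\leq\delta\qquad(\sigma\in\Sigma).
\]
Choose independent uniform points $z_\gamma\in\gamma D$, and a compact set $Q$
such that $\bbP(z_e^{-1}z_\sigma\notin Q)\leq\delta$ for all $\sigma\in\Sigma$.
Take $\beta>0$ with $C(t+3t^2)\beta<\eps$, and let $u,v,N,F$ be given by (B).

Let $Y$ be the set of points of a Poisson process on $G$ of intensity
$p=t/\lambda(F)$. We take $x$, $(z_\gamma)$ and $Y$ to be independent. The
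labels $(\gamma^{-1}z_\gamma,\,D\cap\gamma^{-1}Y)$ are independent and
identically distributed, and this defines $Z$. Identify $\Gamma$ with the orbit
of $x'$ through $\gamma\mapsto\gamma^{-1}x'$, and put
\[
 d_x(g,h)=d([g]^{-1}x,[h]^{-1}x)\qquad(g,h\in G).
\]
Since $d_{\gamma x}(\gamma g,\gamma h)=d_x(g,h)$, it suffices to define anchors
and oriented edges on $\Gamma$ by equivariant rules.

If the finite set $Y\cap z_\gamma F^{-1}$ is nonempty, let $y_\gamma$ be its
element $y$ for which $y^{-1}z_\gamma$ is least in a fixed Borel linear order
on $F$. Using a fixed Borel decomposition of $F\subseteq NS^v$, write
\[
 y_\gamma^{-1}z_\gamma=n_\gamma b_\gamma,\qquad n_\gamma\in N,\quad b_\gamma\in S^v.
\]
The anchor of $\gamma$ is $[y_\gamma]$ if $y_\gamma$ is defined, and $\gamma$
otherwise. Call $\gamma$ \emph{good} if $y_\gamma$ is defined and
\[
 d_x(y_\gamma,y_\gamma n_\gamma)\leq Cu,\qquad
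 d_x(y_\gamma n_\gamma,z_\gamma)\leq Cv.
\]

By unimodularity, $y_e$ is undefined with probability
$\exp(-p\lambda(F))=\delta$. The point $\omega=(z_e,x)$ of $\Omega$ has law
$m$. The process $z_e^{-1}Y$ is independent of $\omega$, because the law of $Y$
is left invariant, and it determines $n_e$ and $b_e$. For $\gamma=e$, the two
distances above are
\[
 d(\omega b_e^{-1},\omega b_e^{-1}n_e^{-1})
 \qquad\text{and}\qquad d(\omega,\omega b_e^{-1}).
\]
Conditioning on $z_e^{-1}Y$ and applying Corollary~\ref{cor:linear} twice, we
obtain $\bbP(e\text{ is not good})\leq3\delta$.

For $\sigma\in\Sigma$, call $(\gamma,\gamma\sigma)$ a \emph{contact} if both
entries are good and
\[
 z_\gamma^{-1}z_{\gamma\sigma}\in Q,\qquad d_x(z_\gamma,z_{\gamma\sigma})\leq C.
\]
Then $(e,\sigma)$ is a contact with probability at least $1-8\delta>1-\eta$.
Every contact satisfies
\begin{equation}\label{eq:pair}
 y_\gamma^{-1}y_{\gamma\sigma}
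 =(y_\gamma^{-1}z_\gamma)(z_\gamma^{-1}z_{\gamma\sigma})
 (y_{\gamma\sigma}^{-1}z_{\gamma\sigma})^{-1}\in FQF^{-1}.
\end{equation}

We use two kinds of edges, and discard loops. For each $y\in Y$ and $n\in N$
with $d_x(y,yn)\leq Cu$, draw a \emph{spoke} from $[y]$ to $[yn]$. Next,
consider an ordered pair $(y,y')$ of distinct points of $Y$ which equals
$(y_\gamma,y_{\gamma\sigma})$ for some contact. Select the contact for which
$([y]^{-1}\gamma,\sigma)$ comes first in a fixed enumeration of
$\Gamma\times\Sigma$, and draw one \emph{bridge} from $[yn_\gamma]$ to
$[y'n_{\gamma\sigma}]$. By the triangle inequality, its length is at most
$2Cv+C\leq3Cv$.

Both entries of the selected contact are good, so the ends of the bridge are
joined by spokes to $[y]$ and $[y']$. Hence the two anchors of \emph{any}
contact are joined by a path of at most three edges. This proves
\eqref{eq:joined}.

Charge each spoke and each bridge to $[y]$. By mass transport, the left side of
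\eqref{eq:length} is at most the expected total length charged to $e$. The
expected number of points in $Y\cap D$ is $p$. By the Mecke formula
\cite[Theorem~4.4]{LastPenrose}, the expected number of pairs of distinct
points $y,y'\in Y$ with $y\in D$ and $y^{-1}y'\in FQF^{-1}$ is at most
$p^2\lambda(FQF^{-1})$. In view of \eqref{eq:pair}, the expected length is at
most
\[
 Cu\,p|N|+3Cv\,p^2\lambda(FQF^{-1})\leq C(t+3t^2)\beta<\eps.\qedhere
\]
\end{proof}

\subsection{Removing the randomness}

We return to $X$ by the random labelling argument of Ab\'ert and Weiss
\cite{AbertWeiss}. We include it because the labels must be simulated jointly
with the metric.

\begin{proposition}\label{prop:transfer}
There is an admissible network on $X$.
\end{proposition}

\begin{proof}
Let $\calC$ be the algebra of finite unions of rectangles
\[
 B\times\{\zeta\in Z^\Gamma:\zeta_\gamma\in Z_\gamma\text{ for all }\gamma\in W\},
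\]
where $W\subseteq\Gamma$ is finite and $B\subseteq X$ and $Z_\gamma\subseteq Z$
are Borel. This algebra is $\Gamma$-invariant and dense in the measure algebra
of $X'$.

Take the network of Proposition~\ref{prop:random}, and let $M$ bound the
lengths of its edges. The inequalities \eqref{eq:length} and \eqref{eq:joined}
are strict. They therefore remain true if we keep only a large finite number of
the sets $E_\gamma$ and modify $A$ on a small set so that it has finite range.
The events in \eqref{eq:joined} are now Boolean combinations of finitely many
translates of the $E_\gamma$ and of the level sets of $A$. After a further
small modification, all these sets belong to $\calC$, and we still have
$d(x,\gamma^{-1}x)\leq M$ on $E_\gamma$. Since $d$ takes integer values,
admissibility is then a finite system of strict linear inequalities in the
measures of sets from $\calC$.

Let $(\mathcal P_j)$ be a refining sequence of finite Borel partitions of $X$
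which separates points. Give the cells of $\mathcal P_j$ independent labels
from $Z$. This defines a random map $\varphi_j:X\to Z$ and an equivariant map
\[
 \Phi_j:X\to X',\qquad
 \Phi_j(x)=\bigl(x,(\varphi_j(\gamma^{-1}x))_{\gamma\in\Gamma}\bigr).
\]
Let $E$ be a rectangle as above. The action is free and $\mu$ has no atoms. So,
for almost every pair $(x_1,x_2)$, the $2|W|$ points $\gamma^{-1}x_i$,
$\gamma\in W$, lie in distinct cells once $j$ is large. By Fubini's theorem and
dominated convergence, the first two moments of $\mu(\Phi_j^{-1}E)$ tend to
$\mu'(E)$ and $\mu'(E)^2$. Thus $\mu(\Phi_j^{-1}E)\to\mu'(E)$ in probability,
and by additivity this holds for all $E\in\calC$. For large $j$, the pullback
of the network under some realization of $\Phi_j$ is therefore admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $\calK$ be the graph of an admissible network on $X$, and let $a$ be its
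anchor map. By \eqref{eq:length}, $\|\calK\|_d<\eps$. Declare two points
$\calE$-equivalent if their anchors lie in the same component of $\calK$. Then
$\calE\subseteq\calR$, and by \eqref{eq:joined} we may apply
Lemma~\ref{lem:large}. Let $B$ be the resulting set and put $V=a(B)$. This set
is Borel, since $a$ is countable-to-one, and it meets almost every orbit. Any
two points of $V$ in the same orbit are joined in $\calK$. Hence $\calK$ is a
backbone. The last assertion follows from Lemma~\ref{lem:subgraph}.
\end{proof}

\section{Applications}

\subsection{Patches from length functions}

In all our examples, (B) comes from a polynomial correction to exponential
volume growth.

\begin{lemma}\label{lem:patches}
Let $L:G\to[0,\infty)$ be bounded on compact sets, with compact sublevel sets
$F_R=\{L\leq R\}$. Suppose that $L(g^{-1})=L(g)$ and
$L(gh)\leq L(g)+L(h)+O(1)$. Suppose also that, for some $\kappa>0$ and some
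integer $c'$,
\[
 \lambda(F_R)\asymp e^RR^\kappa,\qquad
 F_R\subseteq S^{c'R},\qquad
 F_R\subseteq F_{R-s}S^{c's}
\]
for all large integers $R$ and all integers $1\leq s\leq R/2$. Then
\textup{(B)} holds.
\end{lemma}

\begin{proof}
Put $F=F_R$ and $s=\lceil2\log R\rceil$. Let $N\subseteq F_{R-s}$ be maximal
such that the sets $nS$, $n\in N$, are disjoint. Then $F_{R-s}\subseteq NS^2$,
and
\[
 |N|\lambda(S)\leq\lambda(F_{R-s}S)\leq\lambda(F_{R-s+O(1)})\ll R^{-2}\lambda(F).
\]
Take $u=c'R$ and $v=c's+2$, so that $N\subseteq S^u$ and $F\subseteq NS^v$.
Since $FQF^{-1}\subseteq F_{2R+O_Q(1)}$, we get
\[
 u\,\frac{|N|}{\lambda(F)}\ll\frac1R,\qquad
 v\,\frac{\lambda(FQF^{-1})}{\lambda(F)^2}\ll_Q\frac{\log R}{R^\kappa}.
\]
Both bounds tend to zero.
\end{proof}

\subsection{Higher-rank lattices}

By Lemma~\ref{lem:subgraph}, Theorem~\ref{thm:main} is a consequence of the
following statement.

\begin{proposition}\label{prop:lattices}
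The orbit relation of a free pmp action of a lattice in a higher-rank simple
group $G$ has vanishing Steiner cost.
\end{proposition}

\begin{proof}
Assume first that the action is ergodic. We use the same notation for elements
and subgroups of $\mathbf G(k)$ and for their images in $G$. Let $\mathbf A$ be
a maximal $k$-split torus, with simple roots $\alpha_1,\dots,\alpha_r$, and let
$M$ be the group of $k$-points of its centralizer. We have a Cartan
decomposition $G=KM^+K$, with $K$ compact, and a Cartan projection
$\mathsf a:G\to\mathfrak a^+$.

\emph{Condition} (A). Choose cocharacters $\chi_i$ of $\mathbf A$ such that
$\langle\alpha_j,\chi_i\rangle$ is zero for $j\neq i$ and positive for $j=i$.
Fix $\tau\in k$ with $|\tau|>1$, and put $a_i=\chi_i(\tau)$ and
$T_i=\{e,a_i,a_i^{-1}\}$. The $a_i$ generate a cocompact subgroup of $M$. Hence
every $g\in S^n$ can be written as
\[
 g=h\,a\,h',\qquad a=a_1^{n_1}\cdots a_r^{n_r},
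\]
with $h,h'$ in a fixed compact set. The numbers $\alpha_i(a)^{\pm1}$ are
eigenvalues of $\Ad(a)$, whose norm is $e^{O(n)}$. Thus $|n_i|=O(n)$, which
gives the inclusion in (A).

The centralizer $H_i$ of $a_i$ contains a Levi subgroup of semisimple rank
$r-1\geq1$, so it is nonamenable. It therefore carries a compactly supported
probability measure $\nu$ with norm $\rho_0<1$ in its regular representation,
and hence in that of $G$. We now use the uniform decay of matrix coefficients
\cite[Theorem~1.1]{Oh}. It gives $p<\infty$ such that every unitary
representation $U$ of $G$ without nonzero invariant vectors has a dense set of
vectors whose matrix coefficients lie in $L^p(G)$. In particular,
$(U\otimes\overline U)^{\otimes j}$ embeds in a multiple of the regular
representation for large $j$. As in \cite{Nevo}, Jensen's inequality gives, for
unit vectors $\xi,\xi'$,
\[
 |\langle U(\nu)\xi,\xi'\rangle|^{2j}
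 \leq\int|\langle U_h\xi,\xi'\rangle|^{2j}\,d\nu(h)\leq\rho_0.
\]
By ergodicity this applies to $L^2_0(\Omega)$, so $H_i$ has spectral gap.

\emph{Condition} (B). Let $L(g)=\langle2\rho,\mathsf a(g)\rangle$, where
$2\rho$ is the sum of the positive roots counted with multiplicity. The
standard volume estimates give $\lambda(F_R)\asymp e^RR^{r-1}$; see
\cite[proof of Corollary~1.5]{Slutsky}. The function $L$ is symmetric, since
the opposition involution fixes $\rho$. It is subadditive up to a constant,
since it differs by a bounded amount from $\log\|\bigwedge^l\Ad(g)\|$, where
$l$ is the total dimension of the positive root spaces. On $\mathfrak a^+$, the
functional $2\rho$ is comparable to a norm, so $F_R\subseteq S^{O(R)}$.

To check the last hypothesis of Lemma~\ref{lem:patches}, let $g=hah'\in F_R$,
with $h,h'\in K$ and $a\in M^+$. Fix a large constant $c_1$. If
$L(g)\leq s+c_1$, then $g\in S^{O(s)}$. Otherwise choose $a'\in M^+$ with
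$\mathsf a(a')$ at bounded distance from
\[
 \Bigl(1-\frac{s+c_1}{L(g)}\Bigr)\mathsf a(a).
\]
Then $ha'\in F_{R-s}$ and $(a')^{-1}ah'\in S^{O(s)}$. Thus the lemma applies
with $\kappa=r-1$, and Theorem~\ref{thm:criterion} proves the ergodic case.

In general, let $\mu=\int\mu_z\,dz$ be the ergodic decomposition, and fix $d$
and $\eps$. A graph in $\calR$ together with a set $V$ is specified by
countably many Borel subsets of $X$. Modulo $\mu_z$, each of these is the lower
limit of a sequence from a fixed countable generating algebra. Such data are
thus coded by points of $\mathbb N^{\mathbb N}$. The condition that a code
describes, for $\mu_z$, a backbone with section $V$ and length less than $\eps$
is Borel in $z$ and the code. By the ergodic case, almost every $z$ admits such
a code. The Jankov--von Neumann theorem provides a measurable choice, and the
resulting backbone for $\mu$ has length at most $\eps$.
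\end{proof}

\subsection{Weak normality}

The next lemma adapts Gaboriau's weak normality argument \cite{GaboriauCost} to
edges of unbounded length.

\begin{lemma}\label{lem:normal}
Let $\Lambda\curvearrowright(X,\mu)$ be a free pmp action of a countable group,
and let $\Gamma\leq\Lambda$ be wq-normal. If the orbit relation of $\Gamma$ has
vanishing Steiner cost, then so does that of $\Lambda$.
\end{lemma}

\begin{proof}
Let $d$ be an orbit metric for $\Lambda$, and choose numbers $\eps_s>0$,
$s\in\Lambda$, with sum less than $\eps/2$. Start with a backbone for $\Gamma$
of length less than $\eps/2$, with section $V$. Fix a Borel map $w:X\to V$ with
$w(x)\in\Gamma x$.

Suppose that the graph constructed so far joins any two points of $V$ in the
same $\Delta$-orbit, where $\Gamma\leq\Delta\lneq\Lambda$. Choose
$s\notin\Delta$ such that $\Delta_0=\Delta\cap s^{-1}\Delta s$ is infinite, and
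put
\[
 f(x)=\lceil d(w(x),w(sx))\rceil.
\]
Let $X_j$ be the union of the $\Delta_0$-orbits on which the minimum of $f$ is
$j$. Almost every such orbit meets $\{f=j\}$ in an infinite set. By the marker
lemma \cite[Lemma~6.7]{KechrisMiller}, $X_j\cap\{f=j\}$ has Borel subsets of
arbitrarily small measure which meet almost every orbit in $X_j$. Taking a
union over $j$, we obtain a set $B$ which meets almost every $\Delta_0$-orbit
and satisfies $\int_Bf\,d\mu<\eps_s$.

Add the edges $\{w(x),w(sx)\}$ for $x\in B$. Their total length is less than
$\eps_s$. Given $x\in X$, choose $h\in\Delta_0$ with $hx\in B$. Since
$shs^{-1}\in\Delta$, consecutive points in the list
\[
 w(x),\quad w(hx),\quad w(shx),\quad w(sx)
\]
are now joined. Hence any two points of $V$ in the same
$\langle\Delta,s\rangle$-orbit are joined.

Continue transfinitely, taking unions at limit stages. Each $s$ is used at most
once, so we reach $\Lambda$ at a countable stage, with total length less than
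$\eps$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:normal}]
Combine Proposition~\ref{prop:lattices} with Lemmas~\ref{lem:normal}
and~\ref{lem:subgraph}.
\end{proof}

\subsection{Products and percolation}

\begin{proof}[Proof of Corollary~\ref{cor:products}]
We show that in both cases the Steiner cost vanishes.

For (1), take $S=S_1\times S_2$, with $S_i$ a compact symmetric generating
neighbourhood of $G_i$. Then (A) holds with $T_i=S_i$. For (B) we use Slutsky's
weights. With $\lambda_i$ a Haar measure on $G_i$, put
\[
 b_i(n)=\frac{\lambda_i(S_i^{n+2})}{\lambda_i(S_i)},\qquad
 L(g_1,g_2)=\log b_1(n_1)+\log b_2(n_2),
\]
where $n_i\geq0$ is least with $g_i\in S_i^{n_i+2}$. The proof of
\cite[Lemma~2.3]{Slutsky} shows that each $b_i$ is submultiplicative and that
$\lambda\{L\leq R\}\asymp Re^R$. In particular, the symmetric function $L$ is
subadditive up to a constant.

Each $G_i$ is unimodular and nonamenable. By the F{\o}lner criterion there is
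$j_0$ such that $b_i(n+j_0)\geq3b_i(n)$ for all $n$. This gives
$F_R\subseteq S^{O(R)}$. Moreover, multiplying by an element of $S^{j_0s}$, we
can reduce each $n_i$ to at most $\max(n_i-j_0s,0)$. This either lowers $L$ by
at least $s$ or makes both $n_i$ zero. Hence
$F_R\subseteq F_{R-s}S^{j_0s}$ for large $R$ and $s\leq R/2$.
Lemma~\ref{lem:patches} and Theorem~\ref{thm:criterion} now apply.

For (2), let $\Gamma_1\times\Gamma_2$ be the given subgroup, viewed as a
lattice in itself. The representation of $\Gamma_i$ on $L^2_0([0,1]^\Lambda)$
embeds in a multiple of the regular representation, so $\Gamma_i$ has spectral
gap. Apply the first part and Lemma~\ref{lem:normal}.
\end{proof}

To see that (2) covers mapping class groups, choose two disjoint one-holed tori
in the surface, and in each of them two curves meeting once. The squares of the
four Dehn twists generate a product of two free groups of rank two. Suppose
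that a subgroup $\Delta$ contains this product, and that
$\Delta\cap s^{-1}\Delta s$ is finite for all $s\notin\Delta$. Then $\Delta$
contains the centralizer of each of its elements of infinite order. Since the
curve graph is connected, $\Delta$ contains all Dehn twists, and so it is the
whole group.

\begin{proof}[Proof of Corollary~\ref{cor:percolation}]
We have shown that the Bernoulli action of $\Lambda$ has vanishing Steiner
cost. Apply the first assertion of Lemma~\ref{lem:subgraph} to the Schreier
graphing of the given generating set.
\end{proof}

\end{document}
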